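\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\cL}{\mathcal{L}}

\title[A norm formula and multiplicities of zeta zeros]{A norm formula for sums over zeta zeros\\ and bounds for their multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every nontrivial zero of the Riemann zeta function is conjectured to be simple.
Assuming the Riemann hypothesis, we prove that at least $97.74\%$ of the zeros are simple or double and that at least $99.74\%$ have multiplicity at most three. The previous bounds were $96.14\%$ and $97.87\%$.
The proof rests on an unconditional formula expressing a mean value over the zeros as a norm, which is diagonalized by Legendre polynomials.
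\end{abstract}
\maketitle

\section{Introduction and the result}

Montgomery's theorem \cite{Mo73} says that, if the Riemann hypothesis is true, at least two thirds of the nontrivial zeros $\rho$ of the Riemann zeta function $\zeta(s)$ are simple. More generally, write $\gamma=\Im(\rho)$, let $m_\rho$ be the multiplicity of $\rho$, and put
\begin{equation}\label{nu}
\nu_n:=\liminf_{T\to\infty}\frac{1}{N(T)}\sum_{0<\gamma\le T,\ m_\rho\le n}1,
\qquad N(T):=\sum_{0<\gamma\le T}1 .
\end{equation}
All sums over zeros count multiplicity. One expects $\nu_1=1$, but $\nu_n=1$ is not known for any $n$, even under the Riemann hypothesis.
\medskip

Alp\"oge and Furman \cite{AF26} recently proved $\nu_1>2/3$ unconditionally. Under the Riemann hypothesis more is known. Conrey, Ghosh and Gonek used mollified derivatives of $\zeta(s)$ to obtain $\nu_1\ge 19/27$ in \cite{CGG98} and $\nu_2\ge 0.955$ in \cite{CGG89}, with an additional hypothesis on Dirichlet $L$-functions. Bui and Heath-Brown \cite{BHB13} removed that hypothesis from the first bound. Xu \cite{Xu26} then reached $\nu_1\ge 0.71274$ by combining the mollified first derivative with the explicit formula at each zero. For $n\ge2$ the best bounds are
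\begin{equation}\label{old}
\nu_2\ge 0.9614,\qquad \nu_3\ge 0.9787 .
\end{equation}
They were obtained by Gon\c{c}alves, de Laat and Leijenhorst \cite[Theorem 1]{GLL} from higher correlations of zeros and semidefinite programming. We improve both, by an argument that needs no computer.
\medskip

Let $P_j$ be the Legendre polynomials, normalized by $P_j(1)=1$. For $j\ge1$ and $0\le v\le 1$ we set
\begin{equation}\label{hj}
h_j(v):=2\int_0^{1-v}(1-v-x)P_j(1-2x)\,dx,\qquad r_j:=\int_{1/2}^1h_j(v)\,dv,
\end{equation}
and we define rational numbers by
\begin{equation}\label{abd}
\begin{aligned}
a_j&:=(2j+1)\biggl[\int_0^{1/2}P_j(1+2v)^2\,dv-\frac23\Bigl(\int_0^{1/2}P_j(1+2v)\,dv\Bigr)^2\biggr],\\
b_j&:=(2j+1)\int_0^{1/2}\Bigl(h_j(v)+\frac23r_j\Bigr)P_j(1+2v)\,dv,\\
d_j&:=(2j+1)\biggl[\int_0^{1/2}h_j(v)^2\,dv+\Bigl(\int_0^1h_j(v)\,dv\Bigr)^2-\frac23r_j^2\biggr].
\end{aligned}
\end{equation}
Finally, we put
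\begin{equation}\label{ABD}
A_n:=1+\sum_{j=1}^na_j,\qquad B_n:=\frac13+\sum_{j=1}^nb_j,\qquad D_n:=\frac29-\sum_{j=1}^nd_j .
\end{equation}
We shall see in Section \ref{basis} that $A_n$ and $D_n$ are positive. We write $x_+=\max(x,0)$.

\begin{theorem}\label{main}
Assume the Riemann hypothesis. Then
\begin{equation}\label{bound}
\nu_n\ge 1-\biggl(A_n+\frac{(n-B_n)_+^2}{D_n}\biggr)^{-1}
\end{equation}
for every positive integer $n$. In particular,
\[
\nu_2>0.9774,\qquad \nu_3>0.9974,\qquad \nu_4>0.9995 .
\]
\end{theorem}

Compared with \eqref{old}, the possible proportion of zeros of multiplicity at least three falls from $3.86\%$ to $2.26\%$. For multiplicity at least four it falls from $2.13\%$ to $0.26\%$. The theorem does not establish $\nu_n=1$ for any $n$, and for $n=1$ it is weaker than Xu's bound. Nothing is assumed about Dirichlet $L$-functions. A proof of the Riemann hypothesis has been announced by Alp\"oge (see \cite[Section 1.2]{Xu26}), but we keep it as an assumption.
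\medskip

The constants \eqref{abd} come from the following formula. Let $c_0\in\R$, and let $\kappa,f_0,\dots,f_n$ be real, smooth, compactly supported functions on $\R$ such that
\[
\operatorname{supp}\kappa\subset(-\infty,1),\qquad \operatorname{supp}f_j\subset(-\infty,1/2).
\]
With $L:=\log T$, we define
\[
J_\kappa(s):=-\frac1L\sum_{m\ge1}\frac{\Lambda(m)}{m^s}\,\kappa\Bigl(\frac{\log m}L\Bigr),\qquad
M_f(s):=\sum_{k\ge1}\frac{\mu(k)}{k^s}\,f\Bigl(\frac{\log k}L\Bigr).
\]
To these data we attach the pair of functions
\begin{equation}\label{GW}
\begin{aligned}
G(s)&:=c_0+J_\kappa(s)+\sum_{j=0}^n\frac{(-1)^j}{L^j}\,\zeta^{(j)}(s)M_{f_j}(s),\\
W(x,u)&:=c_0-x\,\kappa(x+u)+\sum_{j=0}^nx^jf_j(u).
\end{aligned}
\end{equation}
Put $g:=\partial_xW-\partial_uW$. Proposition \ref{norm} shows unconditionally that the mean value of $G(\rho)G(1-\rho)$ over $T<\gamma\le2T$ tends to
\begin{equation}\label{normdef}
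\begin{aligned}
\Vert W\Vert^2:={}&\int_0^1\Bigl(W(0,0)-\int_0^\infty g(x,u)\,du\Bigr)^2dx\\
&+\int_0^\infty\biggl[\int_0^1g(x,u)^2\,dx-\Bigl(\int_0^1g(x,u)\,dx\Bigr)^2\biggr]du .
\end{aligned}
\end{equation}
For example, $W(x,u)=-xf(u)$ with $f(0)=1$ gives
\[
\Vert W\Vert^2=\frac13+\int_0^\infty f+\Bigl(\int_0^\infty f\Bigr)^2+\frac1{12}\int_0^\infty (f')^2,
\]
which is the second moment found in \cite{CGG98,BHB13}. Mean values involving several derivatives go back to \cite{CGG89}. The mixed moment of $\zeta'M_f$ with a short Dirichlet polynomial was evaluated by Benli, Elma and Ng \cite{BEN}, and with the long polynomial $J_\kappa$ by Xu \cite{Xu26}. The idea of using $J_\kappa$ and a mollified derivative at the same zero is also Xu's. What we add is one unconditional formula for all derivatives and all mixed terms, and the exact solution of the resulting extremal problem for the mollifiers.
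\medskip

Section \ref{prelim} contains the proof of the norm formula. Our treatment of character sums follows the strategy of \cite{CGG98,BHB13}, and the main terms are organized through ratios of zeta functions as in Conrey and Snaith \cite{CS07}. Theorem \ref{main} is deduced in Section \ref{proof}. Section \ref{remarks} contains an application to distinct zeros and a comparison of the ingredients.

\section{Preliminaries}\label{prelim}

Everything in this section is unconditional. We fix $0<\delta<1/10$ such that $\kappa$ vanishes on $[1-\delta,\infty)$ and every $f_j$ vanishes on $[1/2-2\delta,\infty)$. We put
\[
X:=T^{1-\delta},\qquad Y:=T^{1/2-2\delta},\qquad \epsilon:=\delta/100,\qquad \sigma_0:=1+2\epsilon .
\]
We write $e(x)=e^{2\pi ix}$ and $\zeta(s)=\chi(s)\zeta(1-s)$. The divisor function is denoted by $\tau(m)$ and Ramanujan's sum by $c_k(m)$.

\subsection{Basic functions and ratios}

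We call $G(s)$ \emph{basic} if it is one of
\begin{equation}\label{basic}
1,\qquad J_\kappa(s),\qquad \zeta(s+\alpha/L)M_f(s)\quad(|\alpha|\le1),
\end{equation}
where $f$ is one of the $f_j$. All estimates below are uniform in the shifts.

The transform $\widehat f(w):=\int_\R f(u)e^{wu}\,du$ decays rapidly on vertical lines, and so does $\widehat\kappa$. In the three cases of \eqref{basic}, we define a linear functional $\cL_G$ on holomorphic functions $\Phi(\alpha,w)$ of polynomial growth by
\[
\Phi(10,10),\qquad
\frac1{2\pi i}\int_{(10)}\widehat\kappa(w)\,(\partial_\alpha\Phi)(w,w)\,dw,\qquad
\frac1{2\pi i}\int_{(10)}\widehat f(w)\,\Phi(\alpha,w)\,dw,
\]
respectively. By Cauchy's formula, $\cL_G$ is integration against a complex measure all of whose absolute moments are finite. On its support $\Re(w)=10$. Moreover, $|\alpha-w|\le1$ in the first two cases and $|\alpha|\le1$ in the third. Laplace inversion gives
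\begin{equation}\label{ratio}
G(s)=\cL_G\Bigl[\frac{\zeta(s+\alpha/L)}{\zeta(s+w/L)}\Bigr]\qquad(\Re(s)>1-9/L),
\end{equation}
and the same identity holds for each Dirichlet coefficient. For a second basic function $H$, we let $\cL_H$ act on variables $(\beta,w')$.

\subsection{Two arithmetic lemmas}

\begin{lemma}\label{euler}
Let $x_1,\dots,x_r,y_1,\dots,y_r$ be linear forms in $\mathbf z\in\C^d$ with real coefficients. For each prime $p$, let $E_p(\mathbf z)$ be continuous with $E_p(0)=1$, and suppose that
\[
E_p(\mathbf z)=1+\sum_{i=1}^r\bigl(p^{-1-x_i}-p^{-1-y_i}\bigr)+O(p^{-3/2})
\]
uniformly when $\Re(\mathbf z)$ is sufficiently small. If $\Re(\mathbf z)$ is bounded and all $\Re(x_i),\Re(y_i)$ are at least $1$, then $\prod_pE_p(\mathbf z/L)\ll\prod_i|y_i|$. As $T\to\infty$, this product tends to $\prod_iy_i/x_i$ locally uniformly.
\end{lemma}

\begin{proof}
The product equals $U(\mathbf z/L)\prod_i\zeta(1+x_i/L)/\zeta(1+y_i/L)$, where $U$ is a uniformly convergent product. Thus $U$ is bounded and continuous, and $U(0)=1$. The limit follows from $\zeta(1+z/L)\sim L/z$. The bound follows from $\zeta(1+x_i/L)\ll L$ and from $1/\zeta(s)\ll|s-1|$ for $\Re(s)\ge1$.
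\end{proof}

For a basic function $G$ and $|\beta|,|\eta|\le1$, we put
\begin{equation}\label{F}
F(s):=G(s)\frac{\zeta(s+\eta/L)}{\zeta(s)},\qquad
\widetilde F(s):=\zeta(s)F(s+\beta/L)=\sum_{m\ge1}\frac{a(m)}{m^s}.
\end{equation}
For squarefree $k$, we denote by $\widetilde F_k(s)$ the meromorphic continuation of $\sum_m a(m)c_k(m)m^{-s}$.

\begin{lemma}\label{twist}
For every $C>0$, uniformly for $T/7\le t\le T$,
\[
\sum_{k\le Y}\frac{\mu(k)^2}k\biggl|\sum_{m\le kt}a(m)e\Bigl(-\frac mk\Bigr)
-\frac1{2\pi i\,\varphi(k)}\oint_{|s-1|=3/L}\widetilde F_k(s)\frac{(kt)^s}s\,ds\biggr|\ll\frac T{L^{C}} .
\]
\end{lemma}

\begin{proof}
For squarefree $k$, orthogonality of characters and the Chinese remainder theorem give
\begin{equation}\label{gauss}
e\Bigl(-\frac mk\Bigr)=\frac1{\varphi(k)}\sum_{qr=k}\ \sideset{}{^*}\sum_{\psi\bmod q}\varepsilon_{\psi,r}\,\psi(m)c_r(m).
\end{equation}
Here $\psi$ is primitive and $\varepsilon_{\psi,r}=\overline\psi(-r)\sum_{b\bmod q}\overline\psi(b)e(b/q)$ has modulus $\sqrt q$. The term $q=1$ is $c_k(m)/\varphi(k)$. We have $c_r(m)=\sum_{l\mid(r,m)}l\mu(r/l)$. Applying inclusion--exclusion at each prime dividing $l$, we obtain
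\[
c_r(m_1\cdots m_I)=\sum_{l_1,\dots,l_I\mid r}\pm\, l\prod_{i=1}^I\mathbf 1_{l_i\mid m_i},\qquad l:=\operatorname{lcm}(l_1,\dots,l_I),
\]
with signs independent of the $m_i$. Hence, for a convolution $\xi=\xi_1*\dots*\xi_I$, the sum $\sum_{m\le kt}\xi(m)\psi(m)c_r(m)$ consists of $\tau(r)^I$ terms $\pm lS(\psi)$, where
\begin{equation}\label{S}
S(\psi):=\sum_{\substack{m_1\cdots m_I\le kt\\ l_i\mid m_i}}\ \prod_{i=1}^I\xi_i(m_i)\psi(m_i).
\end{equation}

By \eqref{F}, $a$ is a convolution of at most five sequences. One is $\mu(m)m^{-\beta/L}$, one is bounded and supported on $[1,X]$, and the others are powers $m^{-z/L}$ with $|z|\le2$. We fix a large constant $C_1$.
\medskip

First, let $q\le L^{C_1}$. Put $\theta=L^{-1/2}$ and $U=\exp(L^{1/3})$. By the classical zero-free region and Siegel's theorem \cite[Chapter 11]{MV07}, the $L$-function of $\psi$ has no zeros in $\Re(s)\ge1-2\theta$, $|\Im(s)|\le2U$. There it and its reciprocal are $\ll L^{O(1)}$, provided $|s-1|\ge 1/L$. The Dirichlet series attached to \eqref{S} is
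\[
\prod_i\ \sum_{l_i\mid m}\xi_i(m)\psi(m)m^{-s}.
\]
On the boundary of the rectangle $1-\theta\le\sigma=\Re(s)\le1+3/L$, $|\Im(s)|\le U$, it is therefore
\[
\ll L^{O(1)}\tau(r)^2\,l^{-\sigma}X^{(1-\sigma)_+}.
\]
The factor $\tau(r)^2$ accounts for the Euler factors missing from the M\"obius series.

We apply Perron's formula on $\sigma=1+3/L$, truncated at height $U$. With $x=kt/(l_1\cdots l_I)$, the truncation error is $\ll L^{O(1)}(xU^{-1/4}+x^{1/2})$. To see this, use the Cauchy--Schwarz inequality for the integers within $xU^{-1/2}$ of $x$. We then move the path to $\sigma=1-\theta$. Since $l\le k$, we have
\[
l^{\theta}X^\theta(kt)^{1-\theta}\ll kT^{1-\delta\theta}.
\]
Poles are crossed only when $q=1$, and they lie in $|s-1|\le2/L$. Their residues give exactly the integral in the statement. The error in each $lS(\psi)$ is $\ll\tau(r)^2kT\exp(-L^{1/4})$. After inserting this in \eqref{gauss} and summing over $k$, the total is $\ll TL^{-C}$.
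\medskip

Next, let $Q<q\le2Q$ with $L^{C_1}\le Q\le Y$. If $\mu_X$ is the restriction of $\mu$ to $[1,X]$, then
\[
\mu=2\mu_X-\mu_X*\mu_X*1\qquad\text{on }[1,X^2].
\]
Since $kt\le X^2$, we may replace $a$ by two convolutions with $I\le7$, in which each factor is either a power $m^{-z/L}$ or is bounded and supported on $[1,X]$. Fix $r,l_1,\dots,l_I$ with $Qr\le Y$, and write $m_i=l_in_i$. We split \eqref{S} into $O(L^7)$ boxes $N_i\le n_i<2N_i$ with
\[
N:=N_1\cdots N_I\le x:=2QrT/l\le X^{3/2}.
\]

If some $N_i$ exceeds $X$, then $\xi_i$ is a power. The P\'olya--Vinogradov inequality and partial summation bound the contribution of the box by $O(LQ^{1/2}x/X)$ for each of the $O(Q^2)$ characters.

Otherwise, the $N_i$ can be divided into two groups with products $N',N''\le X$. Indeed, if some $N_i\ge N/X$, we take it alone. If not, we multiply the $N_i$ until the product first reaches $N/X$. That product is at most $(N/X)^2\le X$. We now use the bilinear large sieve inequality \cite[Chapter 28]{Da00}
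\[
\begin{aligned}
\sum_{q\le Q}\ \sideset{}{^*}\sum_{\psi\bmod q}\max_y&\biggl|\sum_{\substack{m\le M,\ m'\le M'\\ mm'\le y}}u_mu'_{m'}\psi(mm')\biggr|\\
&\ll(M+Q^2)^{1/2}(M'+Q^2)^{1/2}\Vert u\Vert_2\Vert u'\Vert_2\log(2MM').
\end{aligned}
\]
Our coefficients are bounded by a fixed power of the divisor function. So the box contributes $\ll L^{O(1)}(x+Q\sqrt{xX}+Q^2\sqrt x)$ after summation over $q$ and $\psi$.

The weight of $S(\psi)$ in the sum to be estimated is $l\sqrt q/(k\varphi(k))\ll Ll\,r^{-2}Q^{-3/2}$. Also, $lx\ll QrT$ and $l\sqrt x\ll r\sqrt{QT}$. Thus the two kinds of boxes contribute
\[
\ll\frac{L^{O(1)}}r\Bigl(\frac{Q^2T}X+\frac T{\sqrt Q}+\sqrt{TX}+Q\sqrt T\Bigr)
\ll\frac{L^{O(1)}}r\bigl(TL^{-C_1/2}+T^{1-\delta/2}\bigr).
\]
Summation over the $l_i$, over $r$, and over dyadic $Q$ costs a further factor $L^{O(1)}$. These exponents do not depend on $C_1$, so the lemma follows on taking $C_1$ large.
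\end{proof}

\subsection{An integral on a vertical line}

We put
\[
R(z):=\frac{(z+w)\,z}{(z+\alpha)(z+\eta)}.
\]
Let $\Phi_\eta(\alpha,w;\beta,w')$ be the sum of the residues of
\begin{equation}\label{kernel}
e^{z-\beta}\,\frac{R(z)}{R(w')}\,\frac{w'-\beta}{(z-\beta)(w'-z)}
\end{equation}
at $z=\beta$, $-\alpha$ and $-\eta$. It equals $e^{w'-\beta}$ plus $(2\pi i)^{-1}$ times the integral of \eqref{kernel} over a large circle. Hence it extends holomorphically to all values of the parameters with $\Re(w),\Re(w')>0$.

\begin{lemma}\label{line}
Let $G$ and $H$ be basic, and let $F$ be as in \eqref{F}. Uniformly for $|\eta|\le1$ and $T\le T'\le2T$,
\begin{equation}\label{lineint}
\frac1{2\pi i}\int_{\sigma_0+iT}^{\sigma_0+iT'}F(s)H(1-s)\,ds=\frac{T'-T}{2\pi}\,\cL_G\cL_H\Phi_\eta+o(T).
\end{equation}
\end{lemma}

\begin{proof}
We begin with an observation. For $\Re(w)\ge10$ and any $C$, we have $\widehat\kappa(w)\ll e^{(1-\delta)\Re(w)}|w|^{-C}$. Moving the path to the right, we find that
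\begin{equation}\label{vanish}
\int_{(10)}\widehat\kappa(w)e^{-w}\Psi(w)\,dw=0
\end{equation}
for every rational function $\Psi$ without poles in $\Re(w)\ge10$.
\medskip

Suppose first that $H=1$ or $H=J_\kappa$. Then $H$ is a Dirichlet polynomial of length at most $X$ with bounded coefficients, and the coefficients of $F$ are $O(m^\epsilon)$. We integrate term by term. The off-diagonal terms contribute
\[
\ll\sum_{k\le X}k^{\sigma_0-1}\sum_{m\ne k}\frac{m^{\epsilon-\sigma_0}}{|\log(m/k)|}\ll X^{1+3\epsilon}=o(T).
\]
By \eqref{ratio}, the diagonal is $(T'-T)/(2\pi)$ times the image under $\cL_G\cL_H$ of an Euler product with factors
\[
1+\frac{(p^{-\alpha/L}-p^{-w/L}+p^{-\eta/L}-1)(p^{-\beta/L}-p^{-w'/L})}p+O(p^{-3/2}).
\]
Here $\Re(\beta)\ge9$, so the product converges absolutely. Each factor equals $1$ when all the parameters vanish. By Lemma \ref{euler} and dominated convergence, we may replace the product by $R(\beta)/R(w')$. This is the residue of \eqref{kernel} at $z=\beta$.

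The sum of the other two residues is $(w'-\beta)e^{-\beta}$ times a rational function of $(\beta,w')$ that is regular for $\Re(\beta),\Re(w')\ge9$. It is annihilated by $\cL_H$. This is clear for $H=1$ and follows from \eqref{vanish} for $H=J_\kappa$. So \eqref{lineint} holds in this case.
\medskip

Now let $H(s)=\zeta(s+\beta/L)M_f(s)$ with $|\beta|\le1$. We replace $s$ by $s+\beta/L$ and move the path back to its original position, at a cost of $O(YT^{1/2+4\epsilon})$. The integrand becomes
\[
\chi(1-s)\widetilde F(s)\sum_{k\le Y}b(k)k^{s-1},\qquad
b(k):=\mu(k)f\Bigl(\frac{\log k}L\Bigr)k^{\beta/L}.
\]
By Stirling's formula and Gonek's stationary phase lemma \cite[Lemma 2]{Go84}, for $x>0$,
\[
\begin{aligned}
\frac1{2\pi i}\int_{\sigma_0+iT}^{\sigma_0+iT'}\chi(1-s)x^{-s}\,ds
={}&\mathbf 1_{T<2\pi x\le T'}\,e(-x)\\
&+O\biggl(\frac{T^{\sigma_0-1/2}}{x^{\sigma_0}}\sum_{t\in\{T,T'\}}\Bigl(1+\frac T{|t-2\pi x|+\sqrt T}\Bigr)\biggr).
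\end{aligned}
\]
Taking $x=m/k$, we see that the left-hand side of \eqref{lineint} is
\[
\sum_{k\le Y}\frac{b(k)}k\sum_{kT<2\pi m\le kT'}a(m)e\Bigl(-\frac mk\Bigr)+O(YT^{1/2+4\epsilon}).
\]
By Lemma \ref{twist}, with $s=1+z/L$, this equals
\begin{equation}\label{circle}
\frac1{2\pi i}\oint_{|z|=3}\frac1L\sum_k\frac{b(k)k^{z/L}}{\varphi(k)}\widetilde F_k(s)
\Bigl(\frac{T'-T}{2\pi}e^z+O\Bigl(\frac TL\Bigr)\Bigr)dz+o(T),
\end{equation}
where the term $O(T/L)$ does not depend on $k$.

We have $b(k)=\cL_H[\mu(k)k^{(\beta-w')/L}]$. Inside $\cL_G$ we may replace $G$ by the ratio in \eqref{ratio}. Then $\widetilde F$ becomes an Euler product $Z(s)=\prod_pZ_p(s)$. Since $c_p(1)=-1$ and $c_p(p^i)=p-1$ for $i\ge1$, the function $\widetilde F_k$ becomes
\[
Z(s)\prod_{p\mid k}\Bigl(p-1-\frac p{Z_p(s)}\Bigr).
\]
Hence the sum over $k$ in \eqref{circle} is $\cL_G\cL_H[Z(s)\prod_pE_p]$, where
\[
E_p:=1-\frac{p^{(z+\beta-w')/L}}{p-1}\Bigl(p-1-\frac p{Z_p(s)}\Bigr).
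\]
When all the parameters vanish, $Z_p(s)=(1-1/p)^{-1}$ and so $E_p=1$. The coefficient of $p^{-s}$ in $Z_p(s)$ is
\[
1+p^{-\beta/L}\bigl(p^{-\alpha/L}-p^{-w/L}+p^{-\eta/L}-1\bigr).
\]
Thus Lemma \ref{euler} applies with
\[
(x_i)=(w'+w,\ w',\ w'-\beta-z),\qquad (y_i)=(w'+\alpha,\ w'+\eta,\ w'-\beta).
\]
All of these have real part at least $6$, which also justifies the interchange of sum and integrals. On $|z|=3$ we obtain
\[
\prod_pE_p\to\frac{w'-\beta}{(w'-\beta-z)R(w')},\qquad \frac{Z(s)}L\to\frac{R(z+\beta)}z .
\]
Both quantities are dominated by polynomials in $|w|$ and $|w'|$. After replacing $z$ by $z-\beta$, we therefore get \eqref{lineint} with $\Phi_\eta$ replaced by the sum of the residues of \eqref{kernel} in $|z-\beta|<3$.

This disc contains $\beta$ and $-\eta$, but not $w'$. It contains $-\alpha$ if $G$ is of the third kind in \eqref{basic}. In the other two cases, the residue at $-\alpha$ is $(w-\alpha)e^{-\alpha}$ times a rational function of $(\alpha,w)$ that is regular for $\Re(\alpha),\Re(w)\ge9$. It is annihilated by $\cL_G$ as before.
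\end{proof}

\subsection{The norm formula}

\begin{proposition}\label{norm}
Let $G$ and $W$ be given by \eqref{GW}. Then, as $T\to\infty$,
\begin{equation}\label{normformula}
\sum_{T<\gamma\le2T}G(\rho)G(1-\rho)=\bigl(\Vert W\Vert^2+o(1)\bigr)\frac{TL}{2\pi}.
\end{equation}
\end{proposition}

\begin{proof}
We first treat two basic functions $G$ and $H$. The convexity bound for $\zeta(s)$ gives $G(s)H(1-s)\ll T^{1-\delta/2}$ in the rectangle $1-\sigma_0\le\Re(s)\le\sigma_0$, $T\le\Im(s)\le2T$. Every unit interval of heights in this range contains $O(L)$ ordinates, and also a height along which $\zeta'/\zeta\ll L^2$ \cite[Chapters 15 and 17]{Da00}. Hence the residue theorem gives
\[
\begin{aligned}
&\sum_{T<\gamma\le2T}G(\rho)H(1-\rho)\\
&\qquad=\frac1{2\pi i}\biggl(\int_{\sigma_0+iT}^{\sigma_0+2iT}-\int_{1-\sigma_0+iT}^{1-\sigma_0+2iT}\biggr)\frac{\zeta'}\zeta(s)G(s)H(1-s)\,ds+o(T).
\end{aligned}
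\]

Put $\Phi':=\partial_\eta\Phi_\eta|_{\eta=0}$. By Lemma \ref{line} and Cauchy's formula in $\eta$, the right side of the rectangle contributes $(\cL_G\cL_H\Phi'+o(1))TL/(2\pi)$. On the left side we write
\[
-\frac{\zeta'}\zeta(s)=\frac{\zeta'}\zeta(1-s)-\frac{\chi'}\chi(s).
\]
The first term gives the complex conjugate of the integral just treated, for the basic functions $\overline{H(\bar s)}$ and $\overline{G(\bar s)}$. We move the integral of the second term to $\Re(s)=\sigma_0$. There, with $t=\Im(s)$,
\[
-\frac{\chi'}\chi(s)=L+\log\frac t{2\pi T}+O(1/T).
\]
Lemma \ref{line} with $\eta=0$ and integration by parts show that this term contributes $(\cL_G\cL_H\Phi_0+o(1))TL/(2\pi)$. Therefore
\begin{equation}\label{basicsum}
\sum_{T<\gamma\le2T}G(\rho)H(1-\rho)=\bigl(\cL_G\cL_H\Sigma+o(1)\bigr)\frac{TL}{2\pi},
\end{equation}
where
\[
\Sigma:=\Phi_0(\alpha,w;\beta,w')+\Phi'(\alpha,w;\beta,w')+\Phi'(\beta,w';\alpha,w).
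\]

We now calculate $\Sigma$. Put $a=w-\alpha$, $b=w'-\beta$ and
\[
I(z):=\int_0^1e^{-zx}\,dx,\qquad
V(\alpha,\beta):=\frac{I(\beta)-I(\alpha+\beta)}\alpha=\iint_{0<y<x<1}e^{-\alpha y-\beta x}\,dy\,dx .
\]
Then $V(\alpha,\beta)+V(\beta,\alpha)=I(\alpha)I(\beta)$. Taking residues in \eqref{kernel} with $\eta=0$, we get
\[
\Phi_0=\frac{(w+\beta)(w'+\alpha)-ab\,e^{-\alpha-\beta}}{(\alpha+\beta)(w+w')}=1+\frac{ab\,I(\alpha+\beta)}{w+w'} .
\]
Differentiation at $\eta=0$ multiplies \eqref{kernel} by $-(w'-z)/(zw')$. Hence
\[
\begin{aligned}
\Phi'&=-\frac{(w'+\alpha)\,b}{(w+w')w'}\bigl(I(\beta)+aV(\alpha,\beta)\bigr)\\
&=-\frac{b\,I(\beta)}{w'}+\frac{ab\,I(\alpha+\beta)}{(w+w')w'}-\frac{ab\,V(\alpha,\beta)}{w+w'} .
\end{aligned}
\]
In the last step we used $w'+\alpha=w+w'-a$ and $I(\beta)+aV=I(\alpha+\beta)+wV$. Adding the three terms, we obtain
\[
\Sigma=\int_0^1\Bigl(1-\frac awe^{-\alpha x}\Bigr)\Bigl(1-\frac b{w'}e^{-\beta x}\Bigr)dx
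+\frac{ab}{w+w'}\bigl(I(\alpha+\beta)-I(\alpha)I(\beta)\bigr).
\]
Since $(\partial_x-\partial_u)e^{-\alpha x-wu}=ae^{-\alpha x-wu}$, this says that
\[
\Sigma=\bigl\langle e^{-\alpha x-wu},\,e^{-\beta x-w'u}\bigr\rangle,
\]
where $\langle\cdot,\cdot\rangle$ is the symmetric bilinear form attached to \eqref{normdef}.

By Fubini's theorem, $\cL_G$ and $\cL_H$ may be taken inside this form. In the three cases of \eqref{basic}, the function $\cL_G[e^{-\alpha x-wu}]$ is
\[
e^{-10(x+u)},\qquad -x\,\kappa(x+u),\qquad e^{-\alpha x}f(u).
\]
The first may be replaced by the constant $1$, because the form depends only on $W(0,0)$ and $g$. Finally, \eqref{basicsum} is uniform in the shifts. So Cauchy's formula allows us to apply $(-\partial_\alpha)^i(-\partial_\beta)^j$ at $\alpha=\beta=0$. Taking linear combinations gives \eqref{normformula}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

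In this section we assume the Riemann hypothesis. Then $1-\rho=\bar\rho$, so the summand in \eqref{normformula} is $|G(\rho)|^2$.

\subsection{A consequence of the Riemann hypothesis}

The next inequality underlies Montgomery's argument \cite{Mo73}. It was used at individual zeros in \cite{GG07} and \cite{Xu26}.

\begin{lemma}\label{local}
Let $\omega$ be real, smooth and compactly supported in $(0,1)$, with $\int\omega=1$. Put $\kappa_\omega(u):=2\int\omega(x)\omega(x+u)\,dx$. Then, for every zero with $T<\gamma\le2T$,
\[
m_\rho\le\frac{\kappa_\omega(0)}2+\Re J_{\kappa_\omega}(\rho)+O(1/L).
\]
\end{lemma}

\begin{proof}
The entire function $\Omega(r):=\frac12\int\kappa_\omega(u)e^{iu(r-\gamma)L}\,du$ decays rapidly in horizontal strips. For real $r$ it equals $|\int\omega(x)e^{ix(r-\gamma)L}\,dx|^2$. So $\Omega\ge0$ on $\R$ and $\Omega(\gamma)=1$. The explicit formula \cite[Lemma 1]{GG07} states that
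\[
\begin{aligned}
\sum_{\gamma'}\Omega(\gamma')={}&\Omega(i/2)+\Omega(-i/2)
+\frac1{2\pi}\int_\R\Omega(r)\Bigl(\Re\frac{\Gamma'}\Gamma\Bigl(\frac14+\frac{ir}2\Bigr)-\log\pi\Bigr)dr\\
&-\frac1\pi\sum_{m\ge2}\frac{\Lambda(m)}{\sqrt m}\,\Re\int_\R\Omega(r)m^{-ir}\,dr,
\end{aligned}
\]
where $\gamma'$ runs over all ordinates. The left-hand side is at least $m_\rho$. We have
\[
\int_\R\Omega(r)m^{-ir}\,dr=\frac\pi L\,\kappa_\omega\Bigl(\frac{\log m}L\Bigr)m^{-i\gamma}.
\]
Hence the last term is $\Re J_{\kappa_\omega}(\rho)$, and by Stirling's formula the gamma term is $\kappa_\omega(0)/2+O(1/L)$. Integration by parts gives $\Omega(\pm i/2)\ll1/T$.
\end{proof}

\subsection{Expansion in an orthogonal basis}\label{basis}

Put $p_j(x):=P_j(1-2x)$. The functions $\sqrt{2j+1}\,p_j$, $j\ge0$, form an orthonormal basis of $L^2(0,1)$. Let $g_j(v):=\int_0^1g(x,v)p_j(x)\,dx$, which vanishes for $v\ge1$. Parseval's identity turns \eqref{normdef} into
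\begin{equation}\label{parseval}
\Vert W\Vert^2=\Bigl(W(0,0)-\int_0^1g_0\Bigr)^2+\sum_{j\ge1}(2j+1)\biggl[\int_0^1g_j^2+\Bigl(\int_0^1g_j\Bigr)^2\biggr].
\end{equation}
Both expressions are continuous in $(W(0,0),g)\in\R\times L^2([0,1]^2)$.

For the pair $W(0,0)=0$, $g(x,v)=-2(1-x-v)_+$, we have $\int_0^1g_0=-1/3$ and $g_j=-h_j$ for $j\ge 1$. The value of \eqref{normdef} is $1/5+(1/3-1/5)=1/3$. Therefore
\[
\sum_{j\ge1}(2j+1)\biggl[\int_0^1h_j^2+\Bigl(\int_0^1h_j\Bigr)^2\biggr]=\frac29 ,
\]
and \eqref{abd} and \eqref{ABD} give
\begin{equation}\label{Dn}
\begin{aligned}
D_n={}&\sum_{j=1}^n(2j+1)\biggl[\int_{1/2}^1h_j^2+\frac23r_j^2\biggr]\\
&+\sum_{j>n}(2j+1)\biggl[\int_0^1h_j^2+\Bigl(\int_0^1h_j\Bigr)^2\biggr]>0 .
\end{aligned}
\end{equation}
Also, $a_j>0$ by the Cauchy--Schwarz inequality.

\begin{proposition}\label{weighted}
For $n\ge1$, $c_0\in\R$ and $\lambda\ge0$,
\begin{equation}\label{wb}
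\limsup_{T\to\infty}\frac1{N(T)}\sum_{\substack{0<\gamma\le T\\ m_\rho>n}}\bigl(c_0+\lambda(m_\rho-1)\bigr)_+^2
\le\frac{(c_0+\lambda B_n)^2}{A_n}+\lambda^2D_n .
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi_1,\dots,\psi_n$ be real, smooth and compactly supported in $(0,1/2)$, and let $\omega$ be as in Lemma \ref{local}. For $u\ge0$ we take
\[
W(x,u)=c_0-\lambda x\,\kappa_\omega(x+u)+\sum_{j=1}^n(2j+1)\int_u^\infty\psi_j(v)\,p_j(x+u-v)\,dv .
\]
The last sum is a polynomial in $x$ of degree at most $n$. Its coefficients are smooth in $u$ and vanish on a neighborhood of $[1/2,\infty)$. So $W$ is of the form \eqref{GW}, after the coefficients are cut off in $u<0$. We have
\[
\begin{aligned}
g(x,v)&=-\lambda\kappa_\omega(x+v)+\sum_{j=1}^n(2j+1)\psi_j(v)p_j(x),\\
W(0,0)&=c_0+\sum_{j=1}^n(2j+1)\int_0^{1/2}\psi_j(v)P_j(1+2v)\,dv .
\end{aligned}
\]

If $m_\rho>n$, then $\zeta^{(j)}(\rho)=0$ for $0\le j\le n$, and hence $G(\rho)=c_0+\lambda J_{\kappa_\omega}(\rho)$. For such a zero with $T<\gamma\le 2T$, Lemma \ref{local} gives
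\[
\bigl(c_0+\lambda(m_\rho-1)\bigr)_+\le|G(\rho)|+\lambda\,|\kappa_\omega(0)/2-1|+O(1/L).
\]
We apply Minkowski's inequality, Proposition \ref{norm} and $N(T)\sim TL/(2\pi)$, and we sum over dyadic ranges. This shows that the left-hand side of \eqref{wb} is at most $(\Vert W\Vert+\lambda|\kappa_\omega(0)/2-1|)^2$.

Now let $\omega\to1$ in $L^2(0,1)$, so that $\kappa_\omega(u)\to2(1-|u|)_+$ uniformly. By continuity, the left-hand side of \eqref{wb} is bounded by the value of \eqref{parseval} for this limiting kernel and arbitrary real $\psi_j\in L^2(0,1/2)$. We choose
\[
\psi_j=\lambda\Bigl(h_j+\frac23r_j\Bigr)-t\,\phi_j,\qquad
\phi_j(v):=P_j(1+2v)-\frac23\int_0^{1/2}P_j(1+2u)\,du
\]
on $(0,1/2)$, with a real parameter $t$. By \eqref{abd},
\[
\int_0^{1/2}\phi_j^2+\Bigl(\int_0^{1/2}\phi_j\Bigr)^2=\int_0^{1/2}\phi_j(v)P_j(1+2v)\,dv=\frac{a_j}{2j+1}.
\]
For $1\le j\le n$, we have $g_j=\frac23\lambda r_j-t\phi_j$ on $(0,1/2)$ and $g_j=-\lambda h_j$ on $(1/2,1)$. Thus $\int_0^1g_j=-\frac23\lambda r_j-t\int_0^{1/2}\phi_j$. The cross terms cancel, and we get
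\[
\int_0^1g_j^2+\Bigl(\int_0^1g_j\Bigr)^2=\frac{t^2a_j}{2j+1}+\lambda^2\biggl[\int_{1/2}^1h_j^2+\frac23r_j^2\biggr].
\]
For $j>n$ we have $g_j=-\lambda h_j$, and $\int_0^1g_0=-\lambda/3$. By \eqref{Dn}, the value of \eqref{parseval} is therefore
\[
\bigl(c_0+\lambda B_n-t(A_n-1)\bigr)^2+t^2(A_n-1)+\lambda^2D_n .
\]
Taking $t=(c_0+\lambda B_n)/A_n$ proves \eqref{wb}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

In Proposition \ref{weighted} we take
\[
\lambda=\frac{(n-B_n)_+}{D_n},\qquad c_0=A_n-\lambda B_n .
\]
Put $K_n:=A_n+(n-B_n)_+^2/D_n$. The right-hand side of \eqref{wb} is $K_n$. For $m_\rho>n$ we have $c_0+\lambda(m_\rho-1)\ge c_0+\lambda n=K_n$. Hence $(1-\nu_n)K_n^2\le K_n$, which is \eqref{bound}.

It remains to evaluate the constants. From \eqref{hj},
\[
h_1=\frac13-v^2+\frac23v^3,\qquad h_2=v^2(1-v)^2,\qquad h_3=v^2(1-v)^2(2v-1).
\]
Integrating these polynomials, we obtain the following values.
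\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccc}
 & j=1 & j=2 & j=3\\ \hline
\int_0^{1/2}P_j(1+2v)\,dv & 3/4 & 3/2 & 57/16\\
\int_0^{1/2}P_j(1+2v)^2\,dv & 7/6 & 107/20 & 505/14\\
\int_0^{1/2}h_j(v)P_j(1+2v)\,dv & 47/240 & 43/672 & -3083/80640\\
\int_0^{1/2}h_j^2 & 383/10080 & 1/1260 & 1/13860\\
\int_0^1h_j & 1/6 & 1/30 & 0\\
r_j & 1/32 & 1/60 & 1/192\\ \hline
a_j & 19/8 & 77/4 & 24739/128\\
b_j & 203/320 & 271/672 & -4171/23040\\
d_j & 3501/17920 & 13/1512 & 1151/3041280
\end{array}
\]
For $n=2$ this gives $A_2=181/8$, $B_2=3071/2240$ and $D_2=8833/483840$. Thus
\[
K_2=\frac{181}8+\frac{53602587}{2473240}>44.29 .
\]
For $n=3$ it gives $A_3>215.89$, $B_3<1.19$ and $D_3<0.01788$, so that $K_3>399$.

For $j=4$, the first two rows of the table are $75/8$ and $170657/576$. Hence $a_4=136907/64$ and $K_4\ge A_4>2355$. The three numerical bounds follow.
\hfill$\Box$

\section{Concluding remarks}\label{remarks}

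\subsection{On the number of distinct zeros}

Let $N_d(T)=\sum_{0<\gamma\le T}1/m_\rho$ be the number of distinct zeros. Under the Riemann hypothesis, Xu \cite[Theorems 1 and 2]{Xu26} proved $\nu_1\ge0.71274$ and $\liminf N_d(T)/N(T)\ge0.85368$. Proposition \ref{weighted} converts the first of these bounds into an improvement of the second.

We have $A_1=27/8$, $B_1=929/960$ and $D_1=4331/161280$. With $n=1$, $c_0=1/3$ and $\lambda=2/3$, inequality \eqref{wb} gives
\[
\limsup_{T\to\infty}\frac1{N(T)}\sum_{0<\gamma\le T,\ m_\rho\ge2}\Bigl(\frac{2m_\rho-1}3\Bigr)^2<0.29562 .
\]
For every integer $m\ge2$,
\[
1-\frac1m\le\frac{13}{32}+\frac3{32}\Bigl(\frac{2m-1}3\Bigr)^2,
\]
with equality at $m=2,3$. Hence, under the Riemann hypothesis,
\[
\liminf_{T\to\infty}\frac{N_d(T)}{N(T)}\ge1-\frac{13}{32}\cdot0.28726-\frac3{32}\cdot0.29562>0.8555 .
\]
This is the only place where a theorem of \cite{Xu26} is used as an input.

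\subsection{On the roles of the two ingredients}

Without the prime polynomial, that is, with $\lambda=0$, Proposition \ref{weighted} gives $\nu_n\ge1-1/A_n$. For $n=1,2$ the values are $19/27$ and $173/181=0.9558\ldots$, in agreement with the bounds of Conrey, Ghosh and Gonek. For $n=3$ the value is $0.9953\ldots$.

If instead we keep the prime polynomial but use only the first derivative, the moments involved are of the kind evaluated in \cite{Xu26}. The case $n=1$ of \eqref{wb} then gives $\nu_2>0.9767$ and $\nu_3>0.9936$. So those moments, applied to triple zeros, account for most of our gain for $\nu_2$, whereas the higher derivatives matter much more for $\nu_3$.

Neither ingredient reaches $\nu_n=1$. The numbers $a_j$ in \eqref{abd} are integrals over $[0,1/2]$ because Lemma \ref{twist} requires mollifiers shorter than $T^{1/2}$, and we do not know how to remove that restriction.

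\end{document}
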